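\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{\mathbb{T}}

\title{A short proof that stable fluid equilibria have islands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Drivas and Ginsberg that a stable steady
flow with trivial homology in a curved, reflection-symmetric periodic channel has an
island. The main step is a single integration by parts on the straight strip inscribed
in the channel, followed by Rolle's theorem.
\end{abstract}

\maketitle

Let $h:\T\to(-1,1)$ be smooth, and let an ideal fluid fill the periodic channel
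\[
D_h=\{(x,y)\ :\ x\in\T,\ |y|\le 1+h(x)\}.
\]
A steady Euler velocity tangent to the walls can be written as
$u=\nabla^\perp\psi=(-\psi_y,\psi_x)$, with $\psi$ constant on each wall. We consider
flows whose vorticity $\omega=\Delta\psi$ obeys
\begin{equation}\label{stab}
\omega=F(\psi),\qquad F:\mathbb{R}\to\mathbb{R}\ \text{ Lipschitz},\qquad
F'>-\lambda_1\ \text{ a.e.},
\end{equation}
where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ on $D_h$. This class
includes the Arnold stable equilibria \cite{AK}. The flow has \textit{trivial homology}
if it is $L^2$ orthogonal to the harmonic vector fields tangent to the walls. It has an
\textit{island} if one of its streamlines is a simple closed curve contractible in $D_h$.
Couette flow in the straight channel satisfies \eqref{stab}, has trivial homology and has
no island. Drivas and Ginsberg showed that this is impossible once the walls are curved.

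\begin{theorem}[{\cite[Theorem 1]{DG}}]\label{thm}
Suppose that $h$ is not constant. Then every nonzero steady flow $u\in C^1(D_h)$ which
satisfies \eqref{stab} and has trivial homology has an island.
\end{theorem}

\begin{rem}
The fluid at rest has to be set aside, as it is in \cite[Proposition 1]{DG}. It is also
noted in \cite{DG} that stability can be traded for reflection symmetry of the flow. We
recover this extension in Remark \ref{symrem}.
\end{rem}

The only earlier proof of Theorem \ref{thm} known to us is the original one. Most of it
is devoted to ruling out a stagnant centerline. For this, a Carleman estimate with two
large parameters and a weight adapted to the curved wall is derived. It is then applied,
with cutoffs and $H^3$ regularity, first to $\psi_x$ and again to $\psi_y$. The resulting
lemma is quoted by Drivas, Ginsberg and Nualart \cite{DGN} in their study of generic
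channels. For the straight channel, where flows without islands are shears, see
\cite{DN,GXX}.

We keep the outline of \cite{DG}, and the energy argument of Lemma \ref{dirlem} is taken
from there. The simplification comes from the observation that nothing needs to be
continued up to the curved wall. It is enough to reach the height of the narrowest
section, because Rolle's theorem then forces the vorticity to vanish on the walls, and a
stable flow with this property and trivial homology is at rest. Below that height the
domain is a straight strip, where one integration by parts does the job
(Lemma \ref{striplem}). The device used there, a linear exponential weight combined with
a Rellich-type identity and Poincar\'e's inequality, is the most elementary form of
Carleman's method. It is familiar from inverse problems; see Bukhgeim and Uhlmann
\cite{BU}. No unique continuation theorem is quoted below.

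We turn to the proof. Note that $\psi\in C^2(D_h)$, up to the walls, since
$u\in C^1(D_h)$. Subtracting a constant from $\psi$ and translating $F$, we arrange that
$\psi=0$ on the lower wall.

\begin{lemma}\label{dirlem}
Under the hypotheses of Theorem \ref{thm}, $\psi$ is the one and only $C^2(D_h)$ solution of
\begin{equation}\label{dir}
\Delta\psi=F(\psi)\quad\text{in } D_h,\qquad \psi=0\quad\text{on }\pa D_h.
\end{equation}
In particular, $\psi(x,-y)=\psi(x,y)$.
\end{lemma}

\begin{proof}
Let $b$ be the value of $\psi$ on the upper wall, and let $q$ be the harmonic function
equal to $0$ on the lower wall and $1$ on the upper one. As $\psi-bq$ vanishes on
$\pa D_h$, trivial homology gives
\[
0=\int_{D_h}u\cdot\nabla^\perp q=\int_{D_h}\nabla\psi\cdot\nabla q
=b\int_{D_h}|\nabla q|^2 .
\]
Thus $b=0$ and \eqref{dir} holds. If $\tilde\psi$ is another solution and
$\phi=\psi-\tilde\psi$, then by Poincar\'e's inequality
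\[
0=\int_{D_h}\Big(|\nabla\phi|^2+\big(F(\psi)-F(\tilde\psi)\big)\phi\Big)
\ge\int_{D_h}\big(\lambda_1\phi+F(\psi)-F(\tilde\psi)\big)\phi .
\]
By \eqref{stab}, $s\mapsto\lambda_1s+F(s)$ is strictly increasing, so the last integrand
is positive wherever $\phi\ne0$. Hence $\phi=0$. The symmetry follows by taking
$\tilde\psi(x,y)=\psi(x,-y)$.
\end{proof}

By symmetry, $\psi_y=0$ on the centerline $\{y=0\}$. The heart of the matter is that some
fluid must cross this line.

\begin{prop}\label{centerprop}
Under the hypotheses of Theorem \ref{thm}, $\psi$ is not constant on $\{y=0\}$.
\end{prop}

For the proof we need the following fact about straight strips.

\begin{lemma}\label{striplem}
Let $\mathsf{S}=\T\times[0,a]$. If $w\in C^2(\mathsf{S})$ satisfies $|\Delta w|\le L|w|$
for a constant $L$, and $w=w_y=0$ on $\{y=0\}$, then $w\equiv0$.
\end{lemma}

\begin{proof}
For $\tau>0$, the function $v=e^{\tau(a-y)}w$ satisfies
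\begin{equation}\label{veq}
|\Delta v+\tau^2v+2\tau v_y|=e^{\tau(a-y)}|\Delta w|\le L|v|.
\end{equation}
We integrate over $\mathsf{S}$ the identity
\[
(\Delta v+\tau^2v+2\tau v_y)\,v_y
=2\tau v_y^2+\pa_x(v_xv_y)+\tfrac12\pa_y\big(v_y^2+\tau^2v^2-v_x^2\big).
\]
The $x$-derivative drops out by periodicity, and $v$ and $\nabla v$ vanish on $\{y=0\}$.
On $\{y=a\}$ we have $v_x=w_x$, so the boundary term there is at least $-C$, where
$C:=\frac12\int_\T w_x(x,a)^2\,\rmd x$ \textit{does not depend on $\tau$}. Write
$\|\cdot\|$ for the $L^2(\mathsf{S})$ norm. Since $v=\int_0^yv_y$, we have
$\|v\|\le a\|v_y\|$, and so \eqref{veq} gives
\[
2\tau\|v_y\|^2-C\le L\|v\|\|v_y\|\le La\|v_y\|^2 .
\]
For $2\tau>La$, it follows that $\|w\|^2\le\|v\|^2\le a^2C/(2\tau-La)$. Now let
$\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{centerprop}]
Suppose that $\psi$ is constant on $\{y=0\}$. Put $a=1+\min h>0$, so that
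$\mathsf{S}\subset D_h$. For each $s$, Lemma \ref{striplem} applies to
$w(x,y)=\psi(x+s,y)-\psi(x,y)$, with $L$ the Lipschitz constant of $F$. Therefore
\[
\psi=g(y)\quad\text{in }\mathsf{S},\qquad g''=F(g),\qquad g(a)=0,
\]
the last equality because the line $\{y=a\}$ touches the upper wall.

Since $h$ is not constant, there are points $x_n\to x_*$ with $1+h(x_n)>a=1+h(x_*)$. The
vertical segments $I_n=\{x_n\}\times[a,1+h(x_n)]$ shrink to the point $(x_*,a)$, and
$\psi$ vanishes at both ends of each. By Rolle's theorem $\psi_y$ has a zero strictly
between these ends, and letting $n\to\infty$ gives $g'(a)=0$. But then $\psi_y$ also
vanishes at the lower end of $I_n$. By Rolle's theorem again, $\psi_{yy}$ has a zero on
$I_n$, and in the limit $g''(a)=0$. We have shown that
\begin{equation}\label{vanish}
g(a)=g'(a)=0,\qquad F(0)=g''(a)=0 .
\end{equation}
Hence the zero function solves \eqref{dir}. By Lemma \ref{dirlem}, $\psi\equiv0$, contrary
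to the assumption that $u$ is nonzero.
\end{proof}

The values of $\psi$ on the centerline thus fill an interval of positive length. By Sard's
theorem \cite{Sard}, the critical values of a $C^2$ function of two variables have measure
zero, so this interval contains a regular value $c\ne0$. Theorem \ref{thm} is now a
consequence of

\begin{prop}\label{loopprop}
Let $\psi\in C^2(D_h)$ be even in $y$ and vanish on $\pa D_h$. If $c=\psi(x_0,0)$ is a
nonzero regular value of $\psi$, then the streamline of $u=\nabla^\perp\psi$ through
$(x_0,0)$ is a contractible simple closed curve.
\end{prop}

\begin{proof}
The set $\{\psi=c\}$ is a compact one-dimensional manifold which avoids the walls, and $u$
is a nowhere vanishing tangent field on it. The particle starting from $(x_0,0)$ therefore
goes once around a simple closed curve in some finite time $T$. Let $(X(t),Y(t))$ be its
trajectory, lifted to $\mathbb{R}^2$. Since $u_1$ is odd and $u_2$ is even in $y$, the
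curve $(X(-t),-Y(-t))$ is a trajectory with the same initial point, and so the two
coincide. In particular $X(T/2)=X(-T/2)$. A full circuit thus produces no horizontal
displacement: the loop does not wind around the channel, and is contractible.
\end{proof}

This completes the proof of Theorem \ref{thm}. The last argument is the usual one for
reversible systems \cite{Dev}, and Sard's theorem is used to produce closed streamlines
in, for example, \cite{GXX}. We end with the promised extension, which is not needed for
the theorem.

\begin{rem}[Symmetry in place of stability]\label{symrem}
Drop the condition $F'>-\lambda_1$, and assume instead that $\psi$ is even in $y$. Then
$\psi$ still solves \eqref{dir}, and the only step to be replaced is the passage from
\eqref{vanish} to $\psi\equiv0$. First, \eqref{vanish} and uniqueness for the equation
$g''=F(g)$ give $g\equiv0$; compare the proof of \cite[Lemma 2.1]{DGN}. Next, with
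$G(s)=\int_0^sF$, integrate
\[
\pa_x(\psi_x\psi_y)+\pa_y\big(\tfrac12\psi_y^2-\tfrac12\psi_x^2-G(\psi)\big)=0
\]
over the upper half of $D_h$. The centerline contributes nothing. On the upper wall
$\psi=0$ and $\nabla\psi$ is parallel to the outer normal $\hat n$, so the flux density
there is $\frac12|\nabla\psi|^2\hat n_2$, with $\hat n_2>0$. Hence $\nabla\psi=0$ on that
wall. The Hessian of $\psi$ then annihilates the tangent to the wall and has trace
$F(0)=0$, so it vanishes there too. Extended by zero above the wall, $\psi$ is therefore a
$C^2$ function on $\T\times[0,2]$ with $|\Delta\psi|\le L|\psi|$ and $\psi=\psi_y=0$ on
$\{y=0\}$. Lemma \ref{striplem} gives $\psi\equiv0$. Thus, if $h$ is not constant, every
nonzero $C^1$ equilibrium with an even streamfunction and a Lipschitz vorticity profile
has an island.
\end{rem}

\end{document}
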